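\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\Def}{\overset{\mathrm{def}}{=}}

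\title[Variation of tame fundamental group schemes]{The variation of tame fundamental group schemes of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torsors over a curve under finite linearly reductive group schemes are classified by its tame fundamental group scheme. Otabe deduced from Tamagawa's specialization theorem that this group scheme distinguishes the two geometric fibers of a non-constant hyperbolic curve over $\overline{\F}_p[[t]]$. We give a short direct proof, in the course of which Tamagawa's theorem is proved again. The same tools give a brief proof of Otabe's reconstruction of the genus, the number of punctures and the $p$-rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a smooth connected curve over an algebraically closed field $k$ of characteristic $p>0$, with a base point in $U(k)$. If one keeps only the linearly reductive finite quotients of Nori's \textit{fundamental group scheme} \cite[Chapter II]{No82}, one obtains the \textit{tame fundamental group scheme} $\pi^{\tame}(U)$ (cf.\ \cite[\S10]{BV15}). All that we need about this profinite group scheme is its universal property: for a finite linearly reductive $k$-group scheme $G$, the homomorphisms $\pi^{\tame}(U)\to G$ correspond, functorially in $G$, to the isomorphism classes of pointed $G$-torsors over $U$.

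The \'etale part of $\pi^{\tame}(U)$ is the prime-to-$p$ fundamental group, which does not change when $U$ is deformed. Otabe showed that the whole group scheme does change \cite[Theorem 1.1]{Ot18}. The purpose of this paper is to give a simpler proof of his theorem, which reads as follows.

\begin{thm}(cf.\ Corollary \ref{cor:main})\label{thm-int:main1}
Put $k_0=\overline{\F}_p$ and $S=\Spec k_0[[t]]$, with closed point $s$ and geometric generic point $\oeta=\Spec\Omega$. Let $U$ be the complement of a relatively \'etale divisor of degree $n$ in a proper smooth $S$-curve of genus $g$, where $2-2g-n<0$. Assume that $U_{\oeta}$ does not descend to $k_0$. Then
\[
\pi^{\tame}(U_{\oeta})\not\simeq\pi^{\tame}(U_s)\times_{k_0}\Omega.
\]
\end{thm}

His second main result \cite[Theorem 1.2]{Ot18} comes out along the way.

\begin{thm}(cf.\ \S\ref{sec:inv})\label{thm-int:main2}
Let $U$ be obtained by removing $n$ points from a proper smooth connected $k$-curve of genus $g$ and $p$-rank $\gamma$. The $k$-group scheme $\pi^{\tame}(U)$ determines $(g,n,\gamma)$, except that it does not separate $(0,0,0)$ from $(0,1,0)$.
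\end{thm}

Here is the plan for Theorem \ref{thm-int:main1}. The homomorphisms from $\pi^{\tame}(U)$ to a wreath product $\mu_p\wr H$ can be counted exactly in terms of the $p$-ranks of the $H$-coverings of $U$. This reduces the theorem to the next statement, which is due to Tamagawa (cf.\ \cite[\S\S6--8]{Ta04}, \cite[Proposition 2.4]{ST15}). The difficulty lies in this statement, and we prove it in full.

\begin{thm}(cf.\ \S\ref{sec:drop})\label{thm-int:key}
Under the assumptions of Theorem \ref{thm-int:main1}, some connected Galois covering of $U$ of degree prime to $p$ has a smooth compactification whose $p$-rank is strictly larger at $\oeta$ than at $s$.
\end{thm}

We may assume that the curve is proper. A nonzero Kodaira--Spencer class yields a cyclic covering $Y$ whose Prym variety is ordinary and has inseparable $p$-torsion points. We then intersect Raynaud's theta divisor of $Y$ with a translate of a suitable factor of the Prym variety. On the generic fiber, inseparability confines the prime-to-$p$ torsion points of this intersection to finitely many cosets of smaller abelian subvarieties. On the special fiber they cannot be so confined. A torsion point accounting for the difference defines the required covering.

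\begin{rem}
\begin{enumerate}
\item The proof in \cite{Ot18} establishes structure and base change theorems for $\pi^{\tame}$ by means of fundamental gerbes and root stacks. It then constructs a cospecialization map, compares finite quotients with those of $\pi_1^{\et}$, and concludes by quoting \cite[Theorem 6.1]{Ta04}. We use none of these results, and we do not discuss the cospecialization map. The idea of comparing numbers of homomorphisms appears in \cite[Theorem 1.3(2)]{Ot18}.

\item The comparison of torsion points on the two theta divisors goes back to Raynaud \cite{Ra02} and Pop--Sa\"idi \cite{PS03}. The passage to an ordinary Prym variety and the reduction to proper curves are Tamagawa's. He first constructs a covering of gonality at least $5$ and then proves an infinitesimal Torelli theorem for its generalized Prym varieties (see the summary in \cite[\S3]{Sa03}). We need neither step. Only one Kodaira--Spencer class has to be detected, and for this it is enough to factor one quadratic differential (Lemma \ref{lem:quadratic}).

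\item The earlier arguments rely on Hrushovski's Mordell--Lang theorem \cite{Hr96} and on generalizations of a theorem of Anderson--Indik \cite{AI85}. The cases that we need are derived in \S\ref{sec:torsion} from a single elementary lemma. Components of the theta divisor that are translates of abelian subvarieties are a known obstacle (cf.\ \cite[Introduction]{To07}). The form of this obstacle that arises here is removed in \S\ref{sec:components}.

\item Beyond the standard theory of curves, their moduli and abelian varieties, our inputs are Grothendieck's specialization theorem, the existence of Raynaud's theta divisor, and the Lang--Weil estimate.

\item In \cite{Ot18}, Theorem \ref{thm-int:main2} is deduced from the limit formula for $p$-ranks in \cite{Ta03}. We take a maximum instead of a limit, as Yang \cite{Ya21} does for admissible fundamental groups. For $\pi^{\tame}$ the maximum is attained by an unramified covering, so the ramified theta divisors of \cite{Ta03} and \cite{Ya21} are not needed.
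\end{enumerate}
\end{rem}

The paper is arranged as follows. In \S\ref{sec:pre}, we state the results of Grothendieck and Raynaud. In \S\ref{sec:torsion}, we prove the two facts about torsion points. In \S\ref{sec:prym}, we construct the factor of the Prym variety and study its intersection with the theta divisor. The three theorems above are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $k_0$, $S$, $s$, $\oeta$, $\Omega$ are as in Theorem \ref{thm-int:main1}. The letters $\ell,\ell',\ell_0$ denote primes different from $p$. Curves are smooth with geometrically connected fibers, and coverings are finite \'etale. We write $J_X$ for the Jacobian of a proper curve $X$ and $\omega_X$ for its canonical bundle.

For an abelian variety $A$, let $A\{p\}$ and $A\{p'\}$ be the groups of geometric torsion points of $p$-power order and of order prime to $p$. A surjective homomorphism of abelian varieties is surjective on both. For a closed subset $W\subset A$ we put $W\{p'\}\Def W\cap A\{p'\}$. Our reference for abelian varieties is \cite{Mu70}.

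\subsection{Prime-to-$p$ coverings}\label{sec:groth}

Let $U$ be the complement of a relatively \'etale divisor of degree $n$ in a proper $S$-curve $X$ of genus $g$, pointed by a section. By Grothendieck's theorem \cite[Expos\'e XIII, 2.10 and 2.12]{Gr71}, the natural maps
\[
\pi_1^{\et}(U_{\oeta})^{(p')}\longrightarrow\pi_1^{\et}(U)^{(p')}\longleftarrow\pi_1^{\et}(U_s)^{(p')}
\]
of maximal pro-prime-to-$p$ quotients are isomorphisms. These groups are the pro-prime-to-$p$ completion of
\[
\Pi_{g,n}=\Bigl\langle a_1,b_1,\dots,a_g,b_g,\delta_1,\dots,\delta_n\Bigm|\textstyle\prod_i[a_i,b_i]\prod_j\delta_j=1\Bigr\rangle,
\]
and $\delta_j$ generates an inertia group at the $j$-th puncture. Let $V\to U$ be a connected Galois covering of degree prime to $p$. By Abhyankar's lemma \cite[Expos\'e XIII, \S5]{Gr71}, the normalization of $X$ in $V$ is a proper $S$-curve in which $V$ is the complement of a relatively \'etale divisor. We call it the \textit{compactification} of $V$.

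\subsection{Raynaud's theta divisor}\label{sec:theta}

Let $X$ be a proper $k$-curve of genus $g\ge1$, with absolute Frobenius $F$. The $p$-rank $\gamma(X)\Def\dim_{\F_p}J_X[p](k)$ equals the \textit{stable rank} of $F$ on $H^1(X,\scrO_X)$, that is, the rank of its high iterates. If $a\in J_X[p](k)$ is the class of a divisor $E$ and $pE=\divi f$, put $\omega_a\Def df/f$. Then
\begin{equation}\label{eq:dlog}
J_X[p](k)\otimes_{\F_p}k\longrightarrow H^0(X,\omega_X),\qquad a\otimes1\longmapsto\omega_a,
\end{equation}
is injective. For these classical facts, see \cite{Se58}.

\begin{thm}(Raynaud \cite[Th\'eor\`eme 4.1.1]{Ra82}; see also \cite[\S\S1.1--1.2]{To07})\label{thm:Raynaud}
The set of $L\in J_X(k)$ with $H^0(X,(F_*\scrO_X/\scrO_X)\otimes L)\ne0$ is the support of an effective divisor $\Theta_X$, algebraically equivalent to $p-1$ times a classical theta divisor.
\end{thm}

The theorem is usually stated on the Frobenius twist of $X$, which is isomorphic to $X$ as a scheme. It implies that $\Theta_X$ is ample and has degree $(p-1)g$ on an Abel--Jacobi curve $X\subset J_X$. For nontrivial $L\in J_X\{p'\}$ we have $H^0(X,L^p)=0$ and $h^1(L)=h^1(L^p)=g-1$. The exact sequence $0\to L\to F_*(L^p)\to(F_*\scrO_X/\scrO_X)\otimes L\to0$ therefore gives
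\begin{equation}\label{eq:theta}
L\notin\Theta_X\iff F\colon H^1(X,L)\to H^1(X,L^p)\text{ is bijective}.
\end{equation}

An element $L\in J_X\{p'\}$ of order $N$ defines a connected cyclic covering $Y\to X$ of degree $N$, with
\begin{equation}\label{eq:decomp}
H^1(Y,\scrO_Y)=\bigoplus_{i\in\Z/N\Z}H^1(X,L^i).
\end{equation}
Here $F$ maps the summand of index $i$ to the summand of index $pi$. Suppose that $N=\ell$, and let $\sigma$ generate the Galois group. The \textit{Prym variety} $P\Def(1-\sigma)J_Y$ has dimension $(\ell-1)(g-1)$, and $J_Y$ is isogenous to $J_X\times P$. By (\ref{eq:theta}) and (\ref{eq:decomp}), \textit{$P$ is ordinary if none of $L,\dots,L^{\ell-1}$ lies on $\Theta_X$}. Such an $L$ is supplied by Raynaud's counting argument (cf.\ \cite[Th\'eor\`eme 4.3.1]{Ra82}).

\begin{lem}\label{lem:count}
Let $A$ be an abelian variety of dimension $g\ge1$ over $k$, and let $\Sigma\subsetneq A$ be closed. For every large $\ell$, there is a point of order $\ell$ having no nonzero multiple in $\Sigma$.
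\end{lem}

\begin{proof}
Enlarge $\Sigma$ to a divisor and fix a very ample class $\lambda$. Take $g-1$ general hyperplane sections through $0$. Their common intersection with $[\ell](\Sigma)$ is finite. Their pullbacks under $[\ell]$ have numerical class $\ell^2\lambda$, contain $A[\ell]$, and have finite common intersection with $\Sigma$. Hence $\#(\Sigma\cap A[\ell])\le\ell^{2g-2}(\Sigma\cdot\lambda^{g-1})$. On the other hand, $A[\ell]$ has at least $\ell^{2g-1}$ subgroups of order $\ell$, and any two of them meet only in $0$.
\end{proof}

\section{Torsion points on subvarieties of abelian varieties}\label{sec:torsion}

\subsection{Inverse images under multiplication by $p$}

An irreducible closed subvariety $W$ of an abelian variety $A$ over $k$ is called \textit{generating} if it lies in no translate of a proper abelian subvariety. Equivalently, the sum map $W^r\to A$ is surjective for some $r$.

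\begin{lem}\label{lem:irred}
Let $W\subset A$ be generating. There is an $m_0$ such that every irreducible component $W'$ of $[p^{m_0}]^{-1}W$ maps onto $W$ and has irreducible inverse image $[p^m]^{-1}W'$ for all $m\ge0$.
\end{lem}

\begin{proof}
Some component of $[p^m]^{-1}W$ maps onto $W$, and its translates by $A[p^m](k)$ cover $[p^m]^{-1}W$. So these translates are all the components. Their number $e_m$ is nondecreasing in $m$. It suffices to bound $e_m$, for then any $m_0$ with $e_{m_0}$ maximal will do.

Let $\Gamma\subset A[p^m]$ be the open subgroup scheme whose $k$-points are those that stabilize the components. Then $[p^m]$ factors through an \'etale isogeny $A'\Def A/\Gamma\to A$ of degree $e_m$. The inverse image of $W$ in $A'$ still has $e_m$ components, so each of them is birational to $W$. Thus the inclusion $W\to A$ lifts to a rational map $W\dashrightarrow A'$. Adding $r$ copies of this lift, we factor the surjective sum map $W^r\to A$ rationally through $A'$, so that $k(A)\subset k(A')\subset k(W^r)$. Hence $e_m$ is at most the degree over $k(A)$ of the algebraic closure of $k(A)$ in $k(W^r)$, which is finite.
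\end{proof}

\subsection{Density over $\overline{\F}_p$}

The following is a form of the Anderson--Indik theorem \cite{AI85}. For more general results, see \cite{BT05} and \cite{Po05}.

\begin{prop}\label{prop:AI}
If $W$ is a generating subvariety of an abelian variety $A$ over $k_0$, then $W\{p'\}$ is dense in $W$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:irred}, we may replace $W$ by a subvariety for which every $[p^m]^{-1}W$ is irreducible. Choose a finite field $\F_q$ over which $A$, $W$ and all points of $A[p](k_0)$ are defined, and put $k_1\Def\bigcup_{p\nmid j}\F_{q^j}$. The automorphisms of $(\Z/p^m\Z)^r$ that fix the $p$-torsion form a $p$-group. Hence $A\{p\}$ is defined over a pro-$p$ extension of $\F_q$, and $A\{p\}\cap A(k_1)\subset A(\F_q)$ is finite. As $A(k_1)$ is a torsion group, we get $p^mA(k_1)\subset A\{p'\}$ for some $m$.

The $\F_q$-variety $[p^m]^{-1}W$ is geometrically irreducible. By the Lang--Weil estimate \cite{LW54}, each of its nonempty open subsets has an $\F_{q^j}$-point for all large $j$. So its $k_1$-points are dense, and $[p^m]$ maps them into $W\{p'\}$.
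\end{proof}

\subsection{Non-density in ordinary abelian varieties}

Let $K$ be a separably closed subfield of $\Omega$ and $A$ an abelian variety over $K$. We take geometric points with values in $\Omega$. Then $A\{p'\}\subset A(K)$, whereas the points of $A\{p\}$ may be inseparable over $K$.

\begin{definition}
We say that $A$ is \textit{moving} if there is no surjective $K$-homomorphism $A\to A'$ onto a nonzero abelian variety with $A'\{p\}\subset A'(K)$.
\end{definition}

The next result is a special case of the Manin--Mumford theorem in characteristic $p$ (cf.\ \cite{Hr96}). The idea of descending along Frobenius in the ordinary case is due to Voloch \cite{Vo91} and Abramovich--Voloch \cite{AV92}. Recall that the reduced closure of a set of $K$-points is geometrically reduced, and that its formation commutes with field extensions.

\begin{prop}\label{prop:MM}
Let $A$ be ordinary and moving, and let $\Sigma\subsetneq A_\Omega$ be closed. Then there are an integer $N\ge1$ and finitely many abelian subvarieties $C_i\subsetneq A_\Omega$ such that $N\cdot\Sigma\{p'\}\subset\bigcup_iC_i$.
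\end{prop}

\begin{proof}
Let $W$ be an irreducible component of the closure of $\Sigma\{p'\}$. It is enough to show that $W$ is not generating, since it then lies in a torsion translate of a proper abelian subvariety.

Suppose that $W$ is generating. As $[p]$ is bijective on $A\{p'\}$, one of the components $W'$ in Lemma \ref{lem:irred} has $W'\{p'\}$ dense. After replacing $W$ by it, we have:
\begin{equation}\label{eq:W}
W\ne A,\qquad W\{p'\}\text{ is dense in }W,\qquad\text{each }[p^m]^{-1}W\text{ is irreducible over }\Omega.
\end{equation}
In particular, $W$ is a geometrically integral $K$-subvariety of $A$. Let $\Stab(W)\subset A$ be its scheme-theoretic stabilizer. The properties (\ref{eq:W}) pass to $W/\Stab(W)\subset A/\Stab(W)$, and this quotient of $A$ is nonzero, ordinary and moving. So we may also assume that $\Stab(W)=0$.

Write $[p^m]=\Ver\circ\Fr$, where $\Fr\colon A\to A^{(p^m)}$ is the iterated relative Frobenius. Since $A$ is ordinary, $\Ver$ is \'etale, with kernel $(\Z/p^m\Z)^{\dim A}$. Hence $\Ver^{-1}W$ is reduced, and it is irreducible by (\ref{eq:W}). Put
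\[
T\Def\{a\in A\{p'\}\mid p^ma\in W\}\subset A(K),
\]
and let $\overline T\subset A$ be its reduced closure. The subset $\Fr(T)\subset\Ver^{-1}W$ maps onto $W\{p'\}$, so it is dense. Therefore $\overline T^{(p^m)}=\Ver^{-1}W$. The Frobenius twist is a base change, and stabilizers commute with base change. Thus
\[
\Stab(\overline T)^{(p^m)}=\Stab(\Ver^{-1}W)=\Ker(\Ver).
\]
It follows that the $K$-subgroup scheme $\Stab(\overline T)\subset A$ is \'etale, hence constant, and isomorphic to $(\Z/p^m\Z)^{\dim A}$. It therefore contains all of $A[p^m](\Omega)$. As $m$ is arbitrary, $A\{p\}\subset A(K)$. This contradicts the assumption that $A$ is moving.
\end{proof}

\section{The Prym varieties of cyclic coverings}\label{sec:prym}

\subsection{The existence of a moving factor}

\begin{lem}\label{lem:quadratic}
Let $X$ be a proper $k$-curve of genus $g\ge2$, and let $0\ne\xi\in H^1(X,\omega_X^{-1})$. For all $L$ in a dense open subset of $J_X$, the cup product $\xi\colon H^0(X,\omega_X\otimes L)\to H^1(X,L)$ is nonzero.
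\end{lem}

\begin{proof}
Over $J_X\setminus\{0\}$, these maps are the fibers of a homomorphism between vector bundles of rank $g-1$. So it suffices to find one nontrivial $L$ for which the map is nonzero.

By Serre duality, $\xi$ is a nonzero linear form on $H^0(X,\omega_X^2)$. As $\dim|\omega_X^2|=3g-4\ge2$, a general quadratic differential $\varphi$ has $\xi(\varphi)\ne0$ and has two distinct zeros $y_1,y_2$. Write $\divi\varphi=D_1+D_2$, where $D_i$ is effective of degree $2g-2$ and contains $y_i$. Exchanging $y_1$ and $y_2$ between the two divisors changes the class of $D_1$. We may thus assume that $L\Def\scrO_X(D_1)\otimes\omega_X^{-1}$ is nontrivial. Now $\varphi=\alpha\beta$ with $\alpha\in H^0(\omega_X\otimes L)$ and $\beta\in H^0(\omega_X\otimes L^{-1})$, and $\langle\xi\cup\alpha,\beta\rangle=\xi(\varphi)\ne0$.
\end{proof}

The next proof uses the familiar principle that the Kodaira--Spencer class obstructs the separability of $p$-torsion points (cf.\ \cite{Vo95}).

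\begin{prop}\label{prop:moving}
Let $X$ be a proper $\Omega$-curve of genus $g\ge2$ that does not descend to $k_0$. Then $X$ has a model $X_K$ over a separably closed subfield $K\subset\Omega$ with the following property. For every large $\ell$, there is a connected cyclic covering $Y_K\to X_K$ of degree $\ell$ whose Prym variety contains a nonzero $\sigma$-stable abelian subvariety $B$ that is ordinary and moving.
\end{prop}

\begin{proof}
Lift the classifying map of $X$ to an \'etale chart of the moduli stack $\mathcal M_{g,k_0}$ (cf.\ \cite{DM69}). Its image $z$ is not a closed point. So $k_0(z)$ is a finitely generated transcendental extension of the perfect field $k_0$, and it has a nonzero derivation $\partial$. Extend $\partial$ to the separable closure $K$ of $k_0(z)$ in $\Omega$, and let $X_K$ be the pullback of the universal curve. Lift $\partial$ to derivations $\partial_i$ on the members of an affine open cover of $X_K$. Then
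\[
\xi\Def[\partial_i-\partial_j]\in H^1(X_K,\omega_{X_K}^{-1})
\]
is the Kodaira--Spencer class of the tangent vector $\partial$. It is nonzero, because the Kodaira--Spencer map of an \'etale chart is an isomorphism.

By Lemmas \ref{lem:count} and \ref{lem:quadratic}, for every large $\ell$ there is an $L$ of order $\ell$ such that no nontrivial power of $L$ lies on $\Theta_X$ and $\xi\cup\alpha\ne0$ for some $\alpha\in H^0(X,\omega_X\otimes L)$. The associated covering $Y\to X$ is defined over $K$, and its Prym variety $P$ is ordinary. The derivations $\partial_i$ lift uniquely to $Y_K$, and we write $\xi$ also for its pullback to $Y$.

The kernel of $1+\sigma+\dots+\sigma^{\ell-1}$ on $H^0(Y,\omega_Y)$ is $\bigoplus_{i\ne0}H^0(X,\omega_X\otimes L^i)$, which has dimension $\dim P$. It contains the forms $\omega_a$ for $a\in P[p](\Omega)$. They span it, since $P$ is ordinary and (\ref{eq:dlog}) is injective. It also contains $\alpha$, and $\xi\cup\alpha\ne0$ in $H^1(X,L)\subset H^1(Y,\scrO_Y)$. Hence $\xi\cup\omega_a\ne0$ for some $a\in P[p](\Omega)$.

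We claim that $a\notin P(K)$. Otherwise, as $Y_K$ has a rational point, $a$ would be the class of a divisor $E$ on $Y_K$, with $pE=\divi f$ and $f\in K(Y_K)$. Locally $f$ is a unit times a $p$-th power, so the functions $\partial_if/f$ are regular. The cocycle $\partial_if/f-\partial_jf/f$, which represents $\xi\cup\omega_a$, would then be a coboundary. This proves the claim.

Since $P$ is the sum of its $K$-simple abelian subvarieties, one of them, say $B_1$, has $B_1\{p\}\not\subset B_1(K)$. Put $B\Def\sum_i\sigma^iB_1\subset P$. A nonzero quotient $B'$ of $B$ is isogenous over $K$ to a power of $B_1$, so it surjects onto $B_1$. Therefore $B'\{p\}\not\subset B'(K)$, and $B$ is moving.
\end{proof}

\subsection{The components of the theta divisor}\label{sec:components}

In this subsection, $X$ is a proper $k$-curve of genus $g\ge2$. We put $d\Def3pg$ and fix a connected cyclic covering $Y\to X$ of prime degree $\ell>d^4$, with $\sigma$ and $P$ as in \S\ref{sec:theta}. We will use the following fact twice. For an endomorphism $\sigma$ of a nonzero abelian variety $A$,
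\begin{equation}\label{eq:cyclotomic}
1+\sigma+\dots+\sigma^{\ell-1}=0\quad\Longrightarrow\quad2\dim A\ge\ell-1.
\end{equation}
Indeed, the characteristic polynomial of $\sigma$ is then a power of the $\ell$-th cyclotomic polynomial.

The following lemma is in the spirit of the gonality arguments of \cite{Ta04}, but it requires no lower bound on the gonality.

\begin{lem}\label{lem:component}
Every irreducible component $W$ of $\Theta_Y$ satisfies $\sigma W=W$ or $W+P=W$.
\end{lem}

\begin{proof}
Suppose that $\sigma W\ne W$. Then the $\sigma^iW$ are $\ell$ distinct components of $\Theta_Y$. They have the same degree on an Abel--Jacobi curve $Y\subset J_Y$, because $\sigma Y$ is a translate of $Y$. Effective divisors on $J_Y$ are nef, so $\ell(W\cdot Y)\le(p-1)g(Y)\le p\ell g$. Thus $3(W\cdot Y)\le d$.

Let $\psi\colon J_Y\to A$ be the quotient by the largest abelian subvariety that stabilizes $W$. Then $W$ is the pullback of a divisor on $A$ with finite stabilizer. This divisor is ample, and three times it is very ample \cite[\S6 and \S17]{Mu70}. In the resulting projective embedding of $A$, the nonconstant map $\psi|_Y$ is given by rational functions of degree at most $d$. It therefore factors through the proper curve $Y'$ whose function field is generated by \textit{all} functions of degree at most $d$ on $Y$. Hence $\psi$ factors through the norm map $J_Y\to J_{Y'}$. By construction, $\sigma$ acts on $Y'$, and the norm map is equivariant.

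Choose generators $f_1,\dots,f_r$ of $k(Y')$ of degree at most $d$, each outside the field generated over $k$ by the preceding ones. As $[k(Y):k(f_1)]\le d$, we have $r\le d$. So $(1:f_1:\dots:f_r)$ maps $Y'$ birationally onto a projective curve of degree at most $d^2$, and
\[
2g(Y')\le(d^2-1)(d^2-2)<\ell-1.
\]
By (\ref{eq:cyclotomic}), $(1-\sigma)J_{Y'}=0$. Therefore $\psi(P)=0$, that is, $W+P=W$.
\end{proof}

\begin{prop}\label{prop:generating}
Let $B\subset P$ be a nonzero $\sigma$-stable abelian subvariety. For all $x$ in a dense open subset of $J_Y$, the intersection $B\cap(\Theta_Y-x)$ contains a generating subvariety of $B$.
\end{prop}

\begin{proof}
For $x\notin\Theta_Y$, the intersection is an effective ample divisor on $B$, whose numerical class $\theta$ does not depend on $x$. Suppose that one of its components is not generating. This component is a translate of an abelian subvariety $C\subset B$ of codimension one, and
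\[
x\in\Sigma_C+B,\qquad\text{where }\Sigma_C\Def\{y\in J_Y\mid y+C\subset\Theta_Y\}.
\]
Only finitely many $C$ occur as $x$ varies. Indeed, $[C]$ and $\theta-[C]$ are nef, so $[C]$ lies in a bounded subset of the N\'eron--Severi lattice of $B$. Moreover, $[C]$ determines $C$, as the reduced identity component of the kernel of the associated map $B\to B^\vee$.

It remains to show that the closed set $\Sigma_C+B$ is not all of $J_Y$. Otherwise $W+B=J_Y$ for some irreducible component $W$ of $\Sigma_C$. Since $W+C=W$ and $\dim B/C=1$, the subvariety $W$ has codimension one, so it is a component of $\Theta_Y$. As $W+P\ne W$, Lemma \ref{lem:component} gives $\sigma W=W$. Hence $W$ is stable under translation by $C+\sigma C$. We have $\sigma C\ne C$, since an action of $\sigma$ on the elliptic curve $B/C$ would violate (\ref{eq:cyclotomic}). Thus $C+\sigma C=B$ and $W=W+B=J_Y$, which is absurd.
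\end{proof}

\section{The variation of the tame fundamental group scheme}\label{sec:main}

\subsection{The drop of the $p$-rank}\label{sec:drop}

Let $Y$ be a proper $S$-curve of positive genus and $J$ its relative Jacobian. Write $\Theta_{\oeta}$ and $\Theta_s$ for the theta divisors of its two geometric fibers. For $p\nmid N$, the group scheme $J[N]$ is constant. We therefore identify $J_{\oeta}\{p'\}$ and $J_s\{p'\}$ with one group $J\{p'\}$ of line bundles on $Y$.

For nontrivial $M\in J\{p'\}$, the Frobenius $H^1(Y,M)\to H^1(Y,M^p)$ is a semilinear map between free $k_0[[t]]$-modules of the same rank, compatible with base change. If its determinant is zero, then it is zero modulo $t$. So (\ref{eq:theta}) gives
\begin{equation}\label{eq:semicont}
M\in\Theta_{\oeta}\ \Longrightarrow\ M\in\Theta_s.
\end{equation}

An abelian subvariety $C\subset J_{\oeta}$ is the closure of $C\{p'\}$, so it is defined over $k_0((t))$. By Poincar\'e reducibility it is the image of an endomorphism over that field, which extends to $J$. The image of this endomorphism on $J_s$ is an abelian subvariety $C_s$ with
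\begin{equation}\label{eq:reduction}
C_s\{p'\}=C\{p'\}.
\end{equation}
This equality characterizes $C_s$. It shows that $C\mapsto C_s$ preserves dimensions and inclusions, and commutes with the automorphisms of $Y/S$.

\begin{lem}\label{lem:defect}
Put $\epsilon(Y)\Def\gamma(Y_{\oeta})-\gamma(Y_s)$ for any proper $S$-curve $Y$.
\begin{enumerate}
\item We have $\epsilon(Y)\ge0$. If $Y$ is the quotient of a proper $S$-curve $Z$ by a finite group $H$ of order prime to $p$, then $\epsilon(Z)\ge\epsilon(Y)$.
\item Let $0\ne M\in J\{p'\}$ satisfy $M\in\Theta_s$ and $p^mM\notin\Theta_{\oeta}$ for all $m\ge0$. Then the cyclic covering $Z\to Y$ defined by $M$ has $\epsilon(Z)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite free $k_0[[t]]$-module with a $p$-linear endomorphism $F$, consider the stable rank at $\oeta$ minus the stable rank at $s$. This number is additive in direct sums, and it is nonnegative because the rank of a matrix cannot increase under reduction. For $H^1(Y,\scrO_Y)$ it equals $\epsilon(Y)$.

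In (1), the averaging idempotent of $\F_p[H]$ commutes with $F$ and splits off $H^1(Y,\scrO_Y)$ from $H^1(Z,\scrO_Z)$. In (2), decompose $H^1(Z,\scrO_Z)$ as in (\ref{eq:decomp}). The terms indexed by the powers of $p$ form an $F$-stable summand with an $F$-stable complement. By (\ref{eq:theta}), $F$ is bijective on this summand at $\oeta$ but not at $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-int:key}]
Let $X$ be the given compactification of $U$.

\textit{Step 1: a non-constant proper curve.} If $n=0$, put $X'\Def X$. If $n>0$, fix a prime $\ell_0>n$ and a finite $\ell_0$-group quotient $H_0$ of $\Pi_{g,n}$ in which every $\delta_j$ has order $\ell_0$. For $n\ge2$, take $H_0=\Z/\ell_0\Z$ and send $(\delta_1,\dots,\delta_n)$ to $(1,\dots,1,1-n)$. For $n=1$ we have $g\ge1$, and we send $a_1,b_1$ to generators of the Heisenberg group of order $\ell_0^3$ and the other $a_i,b_i$ to $1$. Let $X'$ be the compactification of the resulting covering of $U$. The branch locus of $X'\to X$ is $X\setminus U$, and
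\[
2g(X')-2=\#H_0\cdot(2g-2+n-n/\ell_0)>0.
\]
If $X'_{\oeta}$ descended to $k_0$, then so would the action of $H_0$, because the automorphism scheme of a curve of genus at least $2$ is finite. The quotient and its branch locus would descend too, and hence so would $U_{\oeta}$. In all cases, then, $X'_{\oeta}$ has genus at least $2$ and does not descend to $k_0$.

\textit{Step 2: a coset in a Jacobian.} Apply Proposition \ref{prop:moving} to $X'_{\oeta}$ with a large prime $\ell>(3p\,g(X'))^4$. The covering obtained extends to a cyclic covering $Y\to X'$ over $S$. Let $J$ be the Jacobian of $Y$, and regard $B$ as an abelian subvariety of $J_{\oeta}$. Its model over $K$ serves only to make Proposition \ref{prop:MM} applicable, so $K$ need not be related to $k_0((t))$. By (\ref{eq:reduction}), $B_s$ is a nonzero $\sigma$-stable abelian subvariety of the Prym variety of $Y_s\to X'_s$.

By Proposition \ref{prop:generating} and Lemma \ref{lem:count}, applied on the special fiber, there is an $x\in J\{p'\}$ of prime order $\ell'$ such that:
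\begin{enumerate}
\item[(a)] $B_s\cap(\Theta_s-x)$ contains a generating subvariety $W$ of $B_s$;
\item[(b)] no nonzero multiple of $x$ lies on $\Theta_s$.
\end{enumerate}

\textit{Step 3: a torsion point in this coset.} By (b) and (\ref{eq:semicont}), the closed subset
\[
\Sigma\Def\bigcup_{j=1}^{\ell'-1}B\cap(\Theta_{\oeta}-jx)
\]
of $B$ does not contain $0$. Proposition \ref{prop:MM} gives an integer $N\ge1$ and finitely many abelian subvarieties $C_i\subsetneq B$ with $N\cdot\Sigma\{p'\}\subset\bigcup_iC_i$.

The points $b\in B_s$ with $b=-x$ or $Nb\in\bigcup_iC_{i,s}$ form a finite union of translates of proper abelian subvarieties of $B_s$. This union does not contain $W$. By Proposition \ref{prop:AI}, we can choose $b\in W\{p'\}\subset B\{p'\}$ outside it. Put $M\Def x+b$. Then $M\ne0$ and $M\in\Theta_s$. If $p^mM$ were in $\Theta_{\oeta}$, we would have $p^mb\in\Sigma$, and so $p^mNb\in C_i$ for some $i$. As the order of $b$ is prime to $p$, this would give $Nb\in C_i\{p'\}=C_{i,s}\{p'\}$, contrary to the choice of $b$. By Lemma \ref{lem:defect}(2), the cyclic covering $Z\to Y$ defined by $M$ has $\epsilon(Z)>0$.

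\textit{Step 4: the Galois closure.} Over $U$, each map in the tower $Z\to Y\to X'\to X$ is a Galois covering of degree prime to $p$. Hence the Galois closure $V\to U$ of the tower has degree prime to $p$. The curve $Z$ is a quotient of the compactification $\widetilde Z$ of $V$ by a subgroup of the Galois group. Lemma \ref{lem:defect}(1) now gives $\epsilon(\widetilde Z)>0$.
\end{proof}

\subsection{Homomorphisms into wreath products}\label{sec:wreath}

Let $H$ be a finite group of order prime to $p$, and put
\[
G_H\Def\mu_p\wr H=\Bigl(\prod_{H}\mu_p\Bigr)\rtimes H,
\]
where $H$ permutes the factors regularly. This finite group scheme is an extension of $H$ by a diagonalizable group scheme, so it is linearly reductive. For a finite disjoint union $V$ of $k$-curves, put $h(V)\Def\dim_{\F_p}H^1_{\fppf}(V,\mu_p)$.

\begin{prop}\label{prop:wreath}
Let $U$ be the complement of $n$ points in a proper $k$-curve $X$.
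\begin{enumerate}
\item We have $h(U)=\gamma(X)+\max(n-1,0)$.
\item Let $\rho\colon\pi^{\tame}(U)\to H$ correspond to the pointed $H$-torsor $V_\rho\to U$. Then $\rho$ has exactly $p^{h(V_\rho)}$ lifts to $G_H$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Kummer theory, $H^1_{\fppf}(U,\mu_p)$ is the group of $f\in k(X)^\times$ whose order at every point of $U$ is divisible by $p$, modulo $p$-th powers. Taking orders at the punctures maps this group to $\F_p^n$, with kernel $J_X[p](k)$. Since $J_X(k)$ is $p$-divisible, the image consists of all vectors with sum zero.

(2) Consider pairs $(V,Q)$, where $V$ is an $H$-torsor over a $k$-scheme and $Q$ is a $\mu_p$-torsor over $V$. They form an fppf stack. Every pair is locally isomorphic to the trivial one, whose automorphism group scheme is $G_H$. So $G_H$-torsors are equivalent to such pairs, with $V$ the induced $H$-torsor.

A trivialization of a pair at the base point $o\in U(k)$ consists of a point of the fiber $V_o$ and a trivialization of $Q$ over $V_o$. The latter exists and is unique, because a $\mu_p$-torsor over $k$ has exactly one $k$-point. A pointed $H$-torsor over $U$ has no nontrivial automorphism. Hence the lifts of $\rho$ correspond to the isomorphism classes of $\mu_p$-torsors over $V_\rho$.
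\end{proof}

Theorem \ref{thm-int:main1} is contained in the following statement.

\begin{cor}\label{cor:main}
Under the assumptions of Theorem \ref{thm-int:main1}, there is a finite group $H$ of order prime to $p$ such that
\[
\#\Hom_\Omega\bigl(\pi^{\tame}(U_s)\times_{k_0}\Omega,\,G_H\bigr)<\#\Hom_\Omega\bigl(\pi^{\tame}(U_{\oeta}),\,G_H\bigr)<\infty.
\]
\end{cor}

\begin{proof}
Let $H$ be the Galois group of the covering in Theorem \ref{thm-int:key}. By \S\ref{sec:groth}, there are finitely many pointed $H$-torsors $V$ over $U$ up to isomorphism, and they correspond bijectively to those over each geometric fiber. By Proposition \ref{prop:wreath}(2),
\[
\#\Hom_{k_0}(\pi^{\tame}(U_s),G_H)=\sum_Vp^{h(V_s)},\qquad
\#\Hom_\Omega(\pi^{\tame}(U_{\oeta}),G_H)=\sum_Vp^{h(V_{\oeta})}.
\]
These sums do not depend on the base points. By Proposition \ref{prop:wreath}(1), $h(V_{\oeta})-h(V_s)$ is the sum of the numbers $\epsilon(Z)$, where $Z$ runs over the compactifications of the connected components of $V$. This is nonnegative for every $V$ by Lemma \ref{lem:defect}(1), and positive for some $V$ by the choice of $H$. So the first sum is strictly smaller than the second.

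It remains to see that the first count is unchanged by base extension to $\Omega$. Any homomorphism $\pi^{\tame}(U_s)\times_{k_0}\Omega\to G_H$ factors through $\Gamma_\Omega$ for some finite quotient $\Gamma$ of $\pi^{\tame}(U_s)$. The functor $\underline{\Hom}(\Gamma,G_H)$ is an affine $k_0$-scheme of finite type, and we have just seen that it has finitely many $k_0$-points. It is therefore finite, and all its $\Omega$-points are defined over $k_0$.
\end{proof}

\subsection{The genus, the number of punctures and the $p$-rank}\label{sec:inv}

\begin{proof}[Proof of Theorem \ref{thm-int:main2}]
Let $X$ be the compactification of $U$. By Proposition \ref{prop:wreath} with $H=1$, and by the structure of the prime-to-$p$ fundamental group, $\pi^{\tame}(U)$ determines the numbers
\[
h(U)=\gamma+\max(n-1,0),\qquad b\Def\dim_{\F_\ell}\Hom(\pi^{\tame}(U),\Z/\ell\Z)=2g+\max(n-1,0).
\]
As $\gamma\le g$, they are equal exactly when $g=0$. In that case $\gamma=0$, and $b$ determines $n$ up to the stated exception.

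Assume that $g\ge1$. By Proposition \ref{prop:wreath}(2), $\pi^{\tame}(U)$ also determines
\[
c\Def\sup_{\ell,\rho}\frac{h(V_\rho)-h(U)}{\ell-1},
\]
where $\rho$ runs over the surjections $\pi^{\tame}(U)\to\Z/\ell\Z$. Let $Y$ be the compactification of $V_\rho$, and suppose that $Y\to X$ has $r$ branch points. Then $V_\rho$ has $n+(\ell-1)(n-r)$ punctures. Since $J_X$ is an isogeny factor of $J_Y$, we have
\[
\gamma(Y)-\gamma\le g(Y)-g=(\ell-1)(g-1+r/2).
\]
Proposition \ref{prop:wreath}(1) now gives
\[
h(V_\rho)-h(U)\le(\ell-1)(g+n-1-r/2).
\]
Equality holds if $r=0$ and the Prym variety is ordinary. Such a covering exists by Lemma \ref{lem:count} applied to $\Theta_X$. Hence $c=g+n-1$.

The number $2c-b$ equals $-2$ if $n=0$ and $n-1$ if $n\ge1$, so it determines $n$. Then $c$ determines $g$, and $h(U)$ determines $\gamma$.
\end{proof}

\end{document}
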